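\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\jj}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\backslash}
\newcommand{\br}{m^{\mathrm{BR}}}
\newcommand{\fl}{\mathsf g}

\begin{document}
\title{Statistical Regularity of Apollonian Gaskets from Ergodicity Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang proved that the centers of the circles in an Apollonian gasket have
a limiting pair correlation, a limiting nearest neighbor spacing and
convergent local moments, and he computed the limits. We give a short
proof of these three theorems. The only dynamical input is Sullivan's
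theorem that the Bowen--Margulis--Sullivan measure is finite and ergodic.
We do not use mixing, equidistribution of horospheres, or any asymptotic
count of circles.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem and the results}
Take four mutually tangent circles, one enclosing the others, and keep
inscribing a circle in every curvilinear triangle that appears. The
resulting family $\mathcal P$ is a bounded Apollonian gasket. We take the
enclosing circle $C_0$ to be the unit circle. Let $\Lambda$ be the closure
of the union of the circles, $\delta\approx1.3057$ its Hausdorff
dimension, and $\mathcal C_t$ the set of centers of the circles of radius
greater than $e^{-t}$. Oh and Shah \cite{OS} described $\mathcal C_t$ at
scale $1$, and Zhang \cite{Zh} described it at scale $e^{-t}$. This paper
gives a simpler proof of Zhang's results.

Throughout, $E\subset\CC$ is an open set that meets $\mathcal P$ and has
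empty or piecewise smooth boundary. For $\xi>0$ and bounded
$\Omega\subset\CC$, put
\begin{align*}
P_{E,t}(\xi)&=\frac{\#\{(p,q)\in(\mathcal C_t\cap E)^2:\ 0<|p-q|<e^{-t}\xi\}}
 {2\,\#(\mathcal C_t\cap E)},\\
Q_{E,t}(\xi)&=\frac{\#\{p\in\mathcal C_t\cap E:\ 0<|p-q|<e^{-t}\xi
 \text{ for some }q\in\mathcal C_t\}}{\#(\mathcal C_t\cap E)},\\
\mathcal N_t(\Omega,z)&=\#\big(\mathcal C_t\cap(z+e^{-t}\Omega)\big).
\end{align*}

We need some notation for the limits. As in \cite{Zh}, fix a geometrically
finite group $\Gamma<G=PSL(2,\CC)$ with limit set $\Lambda$ that is
transitive on $\mathcal P$. Let $H<G$ be the stabilizer of $C_0$, and
$\Gamma_H=\Gamma\cap H$. Let $n_z$ be translation by $z$, and $a_t$
multiplication by $e^{-t}$. The components of $\widehat\CC-\Lambda$ are
open disks $D$, one for each circle, and $D_0$ is the exterior of $C_0$.
When $g^{-1}D$ is bounded, write $z_D(g)$ and $r_D(g)$ for its center and
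radius. Set
\[
X(g)=\{z_D(g):\ g^{-1}D\text{ is bounded},\ r_D(g)>1\},\qquad
N(g,\Omega)=\#(X(g)\cap\Omega),
\]
and $B_\xi=\{|z|<\xi\}$. The measures $w$, $\mu=\mu_H^{\rm PS}$,
$m=m^{\rm BMS}$ and $\br$ are those of \cite{Zh}, and are recalled in
Section \ref{measures}. We write $|\mu|$ for the mass of
$\Gamma_H\bs H$ and $|m|$ for the total mass of $m$.

\begin{thm}[limiting pair correlation]\label{pair}
As $t\to\infty$, $P_{E,t}(\xi)$ converges to a limit $P(\xi)$ that does
not depend on $E$. The function $P$ is continuously differentiable,
vanishes for $\xi\le2$, and satisfies
\begin{equation}\label{derivative}
P'(\xi)=\frac{\delta}{2|\mu|\,\xi^{\delta+1}}\int_{\Gamma_H\bs H}
\sum_{D\ne D_0}|z_D(h)|^\delta\,
\one\{|z_D(h)|<\xi\min(1,r_D(h))\}\,d\mu(h).
\end{equation}
\end{thm}

\begin{thm}[limiting nearest neighbor spacing]\label{near}
As $t\to\infty$, $Q_{E,t}(\xi)$ converges to
\[
Q(\xi)=1-\frac{\delta}{|\mu|}\int_{\Gamma_H\bs H}\int_0^\infty
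\one\{N(ha_s,B_\xi)=1\}\,e^{-\delta s}\,ds\,d\mu(h).
\]
The function $Q$ is continuous and vanishes for $\xi\le2$.
\end{thm}

\begin{thm}[convergence of moments]\label{moments}
Let $\Omega_1,\dots,\Omega_k$ be bounded open sets with piecewise smooth
boundaries. Let $\Phi:\mathbb Z_{\ge0}^k\to[0,\infty)$ satisfy
$\Phi(0)=0$, and put $F(g)=\Phi(N(g,\Omega_1),\dots,N(g,\Omega_k))$.
Then $\br(F)<\infty$ and
\[
\lim_{t\to\infty}e^{(2-\delta)t}\int_E
\Phi\big(\mathcal N_t(\Omega_1,z),\dots,\mathcal N_t(\Omega_k,z)\big)\,dz
=\frac{\br(F)\,w(E)}{|m|}.
\]
\end{thm}

These are Theorems 1.3--1.5 of \cite{Zh}, of which Theorem 1.7 there is a
reformulation. Zhang's two kinds of moments are the cases
$\Phi(\mathbf n)=\one\{\mathbf n=\mathbf r\}$ and
$\Phi(\mathbf n)=\prod n_i^{\beta_i}$, with
$\mathbf r,\boldsymbol\beta\neq0$. To compare the formulas, note that his
point $\mathbf q(g^{-1}\gamma)$ is $z_D(g)+r_D(g)\jj$ for $D=\gamma D_0$.
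Both $\mu$ and $\br$ are carried by those $g$ for which $g\infty$ lies in
$\Lambda$ but on no circle, and for such $g$ every $g^{-1}D$ is bounded.
So $N(g,\Omega)$ is his count of points in $\Omega^*$, and the inequality
in \eqref{derivative} describes his region $B_\xi^*\cup\mathfrak C_\xi$.

\subsection{An outline of the method}
An element $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$
of $\Gamma$ is determined by $x=\gamma\infty$, $u=\gamma^{-1}\infty$ and
$c^2$. The location of the circle $\gamma C_0$ is essentially $x$, while
the configuration around it is an explicit function of $u$ and $c^2$. So
we only need the joint distribution of $(x,u,e^{-t}c^2)$.

Any limit of this distribution is invariant under $\Gamma$ acting on either
side. Conjugation preserves the trace $c(x-u)$, so ergodicity of the
geodesic flow shows that the trace is independent of $(x,u)$ in the limit.
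Multiplication on one side then forces the trace to be uniformly
distributed in both modulus and argument, up to an explicit weight. This
identifies the limit.

We then average over circles rather than over points of the plane. The
functions that arise are bounded and almost everywhere continuous, and the
cusp contains only the $O(e^t)$ circles tangent to $C_0$. Hence each of the
three theorems follows from weak convergence and a short computation.

\subsection{A note on earlier work}
Zhang's proof combines the counting theorem of Oh--Shah \cite{OS} with the
equidistribution of horospheres of Mohammadi--Oh \cite{MO}. He extends the
latter to discontinuous functions of noncompact support by a domination
argument, and recovers $P$ and $Q$ from moments over shrinking disks.
Lutsko \cite{Lu} treats general geometrically finite groups, again through
horospheres, following Marklof--Vinogradov \cite{MV}. Both treatments rest
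on mixing of the frame flow \cite{Wi,MO}. None of these results is used
here, and the Oh--Shah count for the gasket comes out as \eqref{count}.

Our two intermediate propositions are not new in substance. Without the
argument of $c^2$, Proposition \ref{equi} is a form of Roblin's
equidistribution theorem \cite{Ro}. For counts that include angular
variables, or are phrased in terms of matrices, see \cite{MO,Ma,He}. The
rotation invariant part of Proposition \ref{typical} is an instance of the
equidistribution of common perpendiculars of Parkkonen--Paulin \cite{PP}.
What we offer is a short proof from ergodicity.

Several of its ingredients are borrowed. Lemma \ref{corr} is the
computation by which Margulis and Roblin pass from mixing to counting, and
Lemma \ref{hopf} is Hopf's argument. The plan of identifying a limit of
counting measures by absolute continuity and ergodicity, and fixing the
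constant last, is Mirzakhani's \cite{Mi}. The closed subgroup in Section
\ref{trace} plays the role of the cross ratios of Babillot \cite{Ba} and
the transitivity group of Winter \cite{Wi}. The weighting in Section
\ref{momentproof} is the usual inversion formula of Palm theory. We have
not seen the trace used in this way elsewhere.

\subsection{Organization}
Sections \ref{mobius} and \ref{setup} contain the elementary geometry, and
Section \ref{measures} recalls the measures. Section \ref{equisection}
proves equidistribution and Theorem \ref{moments}. Theorems \ref{pair} and
\ref{near} are proved in Section \ref{last}.

\subsection{Notation}
The open unit disk is $\DD$. The rotation invariant probability measure on
$\{|\omega|=1\}$ is $d\omega$, and $d^\times y=r^{-1}dr\,d\omega$ for
$y=r\omega\in\CC^*$. Constants implied by $O$, $\ll$ and $\asymp$ may
depend on $\Gamma$ and on the fixed sets and test functions, but never on
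$t$ or on the element $\gamma$ being summed over.

\section{M\"obius transformations}\label{mobius}
Since $\infty\notin\Lambda$, only finitely many elements of $\Gamma$ fix
$\infty$, and we omit them whenever the following coordinates are used.
For any other $\gamma$ let $c=c_\gamma$ be its lower left entry,
$x=x_\gamma=\gamma\infty$ and $u=u_\gamma=\gamma^{-1}\infty$. As $\gamma$
leaves finite sets, $|c_\gamma|\to\infty$ and $x_\gamma,u_\gamma$ approach
$\Lambda$. We have
\begin{gather}
\gamma z=x-\frac1{c^2(z-u)},\qquad
\gamma^{-1}z=u-\frac1{c^2(z-x)},\qquad
\gamma'(z)=\frac1{c^2(z-u)^2},\label{form}\\
(\gamma p-\gamma q)^2=\gamma'(p)\gamma'(q)(p-q)^2.\label{mean}
\end{gather}
The elements $h\in H$ with $h\infty\in\DD$ are the maps
\[
h_{u,\omega}(z)=u-\frac{1-|u|^2}{\omega z-\bar u},
\qquad u\in\DD,\ |\omega|=1.
\]
Each of them carries $\DD$ onto $D_0$. Every $g\in G$ with $g\infty\in\DD$
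is uniquely of the form $h_{u,\omega}a_sn_z$.

\begin{lem}\label{zoom}
Let $\gamma\in\Gamma-\Gamma_H$, so that $u=u_\gamma\in\DD$, and let $p$ be
the center of $\gamma C_0$. Write $e^{-t}c^2(1-|u|^2)=e^{-s}\omega$ with
$s$ real and $|\omega|=1$. Then $\gamma C_0$ has radius $e^{s-t}$, and
$n_pa_t=\gamma h_{u,\omega}a_s$.
\end{lem}

\begin{proof}
By \eqref{form},
\[
\gamma h_{u,\omega}a_s(z)=x+\frac{e^{-s}\omega z-\bar u}{c^2(1-|u|^2)}
=\text{const}+e^{-t}z.
\]
This map carries $\{|z|<e^s\}$ onto $\gamma D_0$, which gives both claims.
\end{proof}

\section{Reformulation of the problem}\label{setup}
The points of $X(g)$ are centers of disjoint disks of radius greater than
$1$, so they are more than $2$ apart. In particular $N(g,\Omega)$ is
bounded in $g$ for each bounded $\Omega$. Also $X(\gamma g)=X(g)$ for
$\gamma\in\Gamma$, and $X(gn_z)=X(g)-z$.

From now on we leave $C_0$ out of the definition of $\mathcal C_t$. This
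removes at most one point. By the separation just noted, it changes the
numerators and denominators of $P_{E,t}$ and $Q_{E,t}$ by $O(1)$, and the
integral in Theorem \ref{moments} by $O(e^{-2t})$. These changes are
negligible, since $\#(\mathcal C_t\cap E)\to\infty$. We then have
\begin{equation}\label{pattern}
X(n_za_t)=e^t(\mathcal C_t-z),\qquad
\mathcal N_t(\Omega,z)=N(n_za_t,\Omega).
\end{equation}

Call $g$ \emph{regular} if no circle of $g^{-1}\mathcal P$ is a line or has
radius exactly $1$.

\begin{lem}\label{stable}
If $g$ is regular, $\Omega$ is bounded and $X(g)\cap\partial\Omega$ is
empty, then $N(\cdot,\Omega)$ is constant near $g$.
\end{lem}

\begin{proof}
Let $g_1$ range over a compact neighborhood of $g$. If $D$ contributes to
$N(g_1,\Omega)$, then $g_1^{-1}D$ contains a unit disk centered in
$\Omega$, so the spherical area of $D$ is bounded below. This leaves
finitely many $D$. For each of them, the hypotheses ensure that whether $D$
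contributes is unchanged by a small perturbation of $g$.
\end{proof}

\section{The conformal measures}\label{measures}
Let $\{\nu_o\}_{o\in\HH^3}$ be the Patterson--Sullivan density of $\Gamma$,
with $\nu_\jj$ of mass $1$ at the point $\jj=(0,1)$ of the upper
half-space. Put $dw(z)=(1+|z|^2)^\delta d\nu_\jj(z)$. If $o$ lies on the
horosphere of Euclidean diameter $\lambda$ based at $z$, then
$d\nu_o(z)=\lambda^{-\delta}dw(z)$. This puts the measures of
\cite[\S4]{Zh} in the following explicit forms.

Label a unit tangent vector $(p,q,\lambda)$, where $p,q\in\CC$ are its
backward and forward endpoints and $\lambda$ is the diameter of the
horosphere at $p$ through its base point $o$. Then
$\gamma(p,q,\lambda)=(\gamma p,\gamma q,|\gamma'(p)|\lambda)$, and the
geodesic flow is $\fl^t(p,q,\lambda)=(p,q,e^t\lambda)$. The horosphere at
$q$ through $o$ has diameter $|p-q|^2/\lambda$. So the
Bowen--Margulis--Sullivan measure $d\nu_o(p)\,d\nu_o(q)\,d\lambda/\lambda$
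is
\[
dm=\frac{dw(p)\,dw(q)}{|p-q|^{2\delta}}\,\frac{d\lambda}{\lambda}.
\]
It descends to $\Gamma\bs\mathrm T^1\HH^3$, and its lift to $\Gamma\bs G$
has the same mass.

For $h=h_{u,\omega}$, the point $ha_sn_z\jj$ lies on the horosphere at $u$
of diameter $e^s(1-|u|^2)$. The measure $\mu$ is
$d\nu_{h\jj}(u)\,d\omega$. The Burger--Roblin measure at $g=ha_sn_z$ is the
product of $d\nu_{g\jj}(u)\,d\omega\,ds$ and the Lebesgue density at $g0$
seen from $g\jj$. The last factor is $G$-invariant and is normalized to be
$dz$. Thus
\begin{equation}\label{mubr}
d\mu(h)=\frac{dw(u)\,d\omega}{(1-|u|^2)^\delta},\qquad
d\br(ha_sn_z)=e^{-\delta s}\,d\mu(h)\,ds\,dz.
\end{equation}
These measures are left invariant under $\Gamma_H$ and $\Gamma$
respectively. We shall use the following classical facts about them.

\begin{thm}[Sullivan \cite{Su79,Su84}]\label{sullivan}
The measure $w$ is finite, has support $\Lambda$, and satisfies
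$dw(\gamma z)=|\gamma'(z)|^\delta dw(z)$ for $\gamma\in\Gamma$. A disk of
radius $r$ has $w$-measure $O(r^\delta)$. The measure $m$ on
$\Gamma\bs\mathrm T^1\HH^3$ is finite and ergodic for the geodesic flow.
\end{thm}

The bound for disks is the case of \cite[\S7]{Su84} in which all cusps have
rank $1<\delta$; for $\delta>1$ see also \cite{MU}. It implies that
\emph{points and smooth curves are $w$-null}. In particular
$w(\partial E)=0$, whereas $w(E)>0$. It also follows that $ha_s$ is regular
for $\mu\times ds$-almost every $(h,s)$: almost every $h\infty$ lies on no
circle, and then only countably many $s$ are excluded.

\begin{lem}\label{cutoff}
There is $\chi\in C_c(\DD)$, $\chi\ge0$, such that
$\sum_{\gamma\in\Gamma_H}\chi(\gamma u)\le1$ for $u\in\DD$, with equality
unless $u$ lies in a disk $D$ tangent to $C_0$.
\end{lem}

\begin{proof}
Map $\DD$ to the upper half-plane so that the disks tangent to $C_0$ become
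the Ford disks, that is, the $PSL(2,\mathbb Z)$-orbit of
$\{\operatorname{Im}z>1\}$. Their complement $Y$ is compact modulo
$PSL(2,\mathbb Z)$. The group $\Gamma_H$ permutes these disks, so it
becomes a subgroup of $PSL(2,\mathbb Z)$. It has finite index, because
$\Gamma_H\bs D_0$ has finite hyperbolic area by the Ahlfors finiteness
theorem \cite{Ah}. Hence some $\chi_0\in C_c(\DD)$, $\chi_0\ge0$, has
$S=\sum_{\gamma\in\Gamma_H}\chi_0\circ\gamma\ge1$ on $Y$. Take
$\chi=\chi_0/\max(1,S)$.
\end{proof}

We extend $\chi$ by zero. Equality holds in the lemma on
$\Lambda\cap\DD$, so integrating over $\Gamma_H\bs H$ is the same as
integrating over $H$ with weight $\chi(h\infty)$. In particular
$0<|\mu|<\infty$.

\section{Equidistribution of group elements}\label{equisection}
Define measures on $\CC\times\CC\times\CC^*$ by
\[
\sigma_t(f)=e^{-\delta t}\sum_{\gamma\in\Gamma}
f(x_\gamma,u_\gamma,e^{-t}c_\gamma^2),\qquad
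d\sigma_\infty=|y|^\delta\,dw(x)\,dw(u)\,d^\times y.
\]

\begin{prop}\label{equi}
Let $f(x,u,y)$ be a bounded Borel function that vanishes for large $|y|$
and is continuous $\sigma_\infty$-almost everywhere. Then
$\sigma_t(f)\to\sigma_\infty(f)/|m|$ as $t\to\infty$.
\end{prop}

\subsection{Two lemmas on the geodesic flow}
Let $\varphi,\psi\ge0$ be continuous functions of compact support on
$\{(p,q,\lambda):p\ne q\}$. Write
$\bar\varphi=\sum_{\gamma\in\Gamma}\varphi\circ\gamma$, and put
\[
K(x,u,y)=|y|^{-\delta}\int
\varphi\Big(x,q,\frac{\lambda}{|y||p-u|^2}\Big)\psi(p,u,\lambda)\,
\frac{dw(p)\,dw(q)}{|x-q|^{2\delta}|p-u|^{2\delta}}\frac{d\lambda}\lambda.
\]
This function is continuous and compactly supported, and Fubini's theorem
gives
\begin{equation}\label{fubini}
\sigma_\infty(K)=m(\bar\varphi)\,m(\bar\psi).
\end{equation}
If $\varphi=\psi=1$ on a large enough compact set, then $K$ is positive on
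any prescribed compact subset of $\Lambda\times\Lambda\times\CC^*$.

\begin{lem}\label{corr}
We have $\sigma_t\{|y|\le R\}\ll R^\delta$ for all $R>0$, and
\[
\int(\bar\varphi\circ\fl^t)\,\bar\psi\,dm=\sigma_t(K)+o(1)
\qquad(t\to\infty).
\]
\end{lem}

\begin{proof}
The integral unfolds to $\sum_\gamma I_\gamma$, where
\[
I_\gamma=\int\varphi(\gamma p,\gamma q,e^t|\gamma'(p)|\lambda)\,
\psi(p,q,\lambda)\,\frac{dw(p)\,dw(q)}{|p-q|^{2\delta}}
\frac{d\lambda}\lambda\ \ge0.
\]
Let $t$ be large. Where the integrand is nonzero,
$|p-q|\asymp|\gamma p-\gamma q|\asymp1$ and $|\gamma'(p)|\asymp e^{-t}$.
Hence $c\neq0$, and $|\gamma'(q)|\asymp e^t$ by \eqref{mean}. Now
\eqref{form} gives $|q-u|\asymp e^{-t}|p-u|$. Therefore $|p-u|\asymp1$, and
$y=e^{-t}c^2$ satisfies $|y|\asymp1$. Replacing $q$ by $\gamma^{-1}q$, we
get
\[
e^{\delta t}I_\gamma=|y|^{-\delta}\int
\varphi\Big(\gamma p,q,\frac{\lambda}{|y||p-u|^2}\Big)
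\psi(p,\gamma^{-1}q,\lambda)\,
\frac{dw(p)\,dw(q)}{|x-q|^{2\delta}|p-\gamma^{-1}q|^{2\delta}}
\frac{d\lambda}\lambda.
\]
Wherever this integrand or that of $K$ is nonzero, $|y|$, $|p-u|$ and
$|q-x|$ are all $\asymp1$. There $\gamma p=x+O(e^{-t})$ and
$\gamma^{-1}q=u+O(e^{-t})$, by \eqref{form}. By uniform continuity,
$e^{\delta t}I_\gamma=K(x,u,y)+o(1)$ uniformly in $\gamma$, and both
$I_\gamma$ and $K$ vanish unless $|y|\asymp1$.

First choose $\varphi=\psi$ with $K>0$ on
$\Lambda\times\Lambda\times\{1\le|y|\le e\}$. Since
$\sum I_\gamma\le\|\bar\varphi\|_2^2$, only $O(e^{\delta t})$ elements have
$e^t\le|c|^2\le e^{t+1}$. Summing over $t$ proves the first claim. For
general $\varphi,\psi$ it then shows that the errors $o(e^{-\delta t})$ add
up to $o(1)$.
\end{proof}

\begin{lem}\label{hopf}
Let $J$ be a $\Gamma$-invariant Radon measure on
$\{(p,q)\in\Lambda^2:p\ne q\}$ such that $J\{q\in A\}=0$ whenever
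$w(A)=0$. Then $J$ is a constant multiple of
$|p-q|^{-2\delta}dw(p)\,dw(q)$.
\end{lem}

\begin{proof}
The measure $dJ\,d\lambda/\lambda$ descends to a flow invariant Radon
measure $n$ on $\Gamma\bs\mathrm T^1\HH^3$. By Birkhoff's theorem and
ergodicity, $m$-almost every vector $v$ satisfies
\[
\frac1T\int_0^Tf(\fl^tv)\,dt\longrightarrow\frac{m(f)}{|m|}
\qquad\text{for all }f\in C_c(\Gamma\bs\mathrm T^1\HH^3).
\]
Geodesics with the same forward endpoint are asymptotic, so this property
depends only on $q$. It therefore holds for $w$-almost every $q$, and hence
for $n$-almost every $v$. Integrate against $n$. Fatou's lemma, for one
$f\ge0$ with $m(f)>0$, shows that $n$ is finite. Bounded convergence then
gives $n(f)=|n|\,m(f)/|m|$ for all $f$.
\end{proof}

\subsection{Proof of Proposition \ref{equi}}\label{trace}
By Lemma \ref{corr}, the measures $\sigma_t$ are locally bounded and have
uniformly small mass near $y=0$. The points $x_\gamma,u_\gamma$ are
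bounded. So it suffices to show that every vague limit
$\sigma=\lim\sigma_{t_i}$, $t_i\to\infty$, equals $\sigma_\infty/|m|$. Such
a limit is carried by $\Lambda\times\Lambda\times\CC^*$. It is symmetric in
$x$ and $u$, as one sees from $\gamma\mapsto\gamma^{-1}$.

\smallskip\noindent\emph{Step 1: invariance.}
Fix $g\in\Gamma$. For all but finitely many $\gamma$ we have
$x_{g\gamma}=gx_\gamma$ and $c_{g\gamma}^2=c_\gamma^2/g'(x_\gamma)$. Also
$u_{g\gamma}=\gamma^{-1}(g^{-1}\infty)=u_\gamma+O(|c_\gamma|^{-2})$ by
\eqref{form}, because $g^{-1}\infty\notin\Lambda$. Hence $\sigma$ is
invariant under the first of the maps
\[
L_g(x,u,y)=\big(gx,u,y/g'(x)\big),\qquad
R_g(x,u,y)=\big(x,gu,y/g'(u)\big),
\]
and by symmetry under the second.

\smallskip\noindent\emph{Step 2: absolute continuity.}
Let $f\ge0$ be continuous on $\CC$. Replacing $\varphi$ by $f(p)\varphi$
replaces $K$ by $f(x)K$. So Lemma \ref{corr} gives
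\[
\int f(x)K\,d\sigma\le\sup\bar\psi\cdot\int f(p)\varphi\,dm
\ll\int f\,dw,
\]
with a constant independent of $f$. As $K$ can be made positive on any
compact set, $\sigma\{x\in A\}=\sigma\{u\in A\}=0$ whenever $w(A)=0$.

\smallskip\noindent\emph{Step 3: the trace.}
On $\{x\ne u\}$ use the coordinate $\tau=y(x-u)^2$ in place of $y$. For a
group element, $\tau=e^{-t}(\operatorname{tr}\gamma)^2$. By \eqref{mean},
$L_gR_g$ acts as $(x,u,\tau)\mapsto(gx,gu,\tau)$. So for $f\ge0$ in
$C_c(\CC^*)$, the projection of $f(\tau)\,d\sigma$ to the $(x,u)$
coordinates satisfies the hypotheses of Lemma \ref{hopf}. It is thus a
multiple of $|x-u|^{-2\delta}dw(x)\,dw(u)$, by a factor that is linear and
positive in $f$. Since $|x-u|^{-2\delta}=|y|^\delta|\tau|^{-\delta}$, there
is a Radon measure $\eta$ on $\CC^*$ with
\begin{equation}\label{product}
d\sigma=|y|^\delta\,dw(x)\,dw(u)\,d\eta(\tau)\qquad\text{on }\{x\ne u\}.
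\end{equation}

Fix $g\ne1$ in $\Gamma$. The set $\{x=u\}$ is $\sigma$-null. Indeed, its
part over the fixed points of $g$ is null by Step 2, and $L_g$ maps the
rest into $\{x=gu\neq u\}$, which is null by \eqref{product}.

The map $L_g$ preserves the factor $|y|^\delta dw(x)\,dw(u)$ in
\eqref{product}, and it multiplies $\tau$ by
\[
\rho(x,u)=\frac{(gx-u)^2}{g'(x)(x-u)^2}.
\]
So for $w\times w$-almost every $(x,u)$, the number $\rho(x,u)$ lies in the
closed subgroup $S<\CC^*$ that preserves $\eta$. If $S\neq\CC^*$, then $S$
is a Lie group of dimension at most $1$, hence a countable union of points
and smooth curves. When $gx\ne x$ the rational function
$u\mapsto\rho(x,u)$ is nonconstant, so the preimage of $S$ is a union of
the same kind and is $w$-null. This contradiction shows that $S=\CC^*$.
Hence $\eta$ is a multiple of Haar measure, and
$\sigma=\kappa\sigma_\infty$ for some $\kappa\ge0$.

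\smallskip\noindent\emph{Step 4: the constant.}
By Lemma \ref{corr} and \eqref{fubini},
$\int(\bar\varphi\circ\fl^{t_i})\bar\psi\,dm\to
\kappa\,m(\bar\varphi)m(\bar\psi)$. The functions $\bar\varphi$ span a
dense subspace of $L^2(m)$ and the flow acts unitarily, so the same limit
holds for any two functions in $L^2(m)$. Taking both equal to $1$ gives
$|m|=\kappa|m|^2$. \qed

\subsection{The gasket seen from a typical circle}
For a bounded Borel function $\Psi\ge0$ on $\Gamma\bs G$, put
\[
\langle\Psi\rangle=\int_{\Gamma_H\bs H}\int_0^\infty
\Psi(ha_s)\,e^{-\delta s}\,ds\,d\mu(h).
\]

\begin{prop}\label{typical}
If $\Psi$ is continuous at $ha_s$ for almost every $(h,s)$, then for every
bounded continuous $f$ on $\CC$,
\[
\lim_{t\to\infty}e^{-\delta t}\sum_{p\in\mathcal C_t}f(p)\,\Psi(n_pa_t)
=\frac{w(f)\,\langle\Psi\rangle}{|m|}.
\]
The same therefore holds when $f$ is the indicator function of $E$.
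\end{prop}

\begin{proof}
Give each circle $C\ne C_0$ the weight $\sum_{\gamma C_0=C}\chi(u_\gamma)$.
The points $u_\gamma$ in this sum run over a $\Gamma_H$-orbit, and
$u_\gamma$ lies in the disk $\gamma^{-1}D_0$. That disk is tangent to $C_0$
exactly when $C$ is. By Lemma \ref{cutoff} the weight is at most $1$, and
it equals $1$ unless $C$ is tangent to $C_0$. The tangent circles with
radius in $[r,2r)$ bound disjoint disks in an annulus of area $O(r)$, so
there are $O(1/r)$ of them. Thus $O(e^t)=o(e^{\delta t})$ tangent circles
have radius greater than $e^{-t}$.

By Lemma \ref{zoom}, the expression in the proposition is therefore
\[
e^{-\delta t}\sum_{\gamma}f(p_\gamma)\,\chi(u_\gamma)\,\one\{s>0\}\,
\Psi(h_{u_\gamma,\omega}a_s)+o(1).
\]
Here $p_\gamma$ is the center of $\gamma C_0$, and
$e^{-s}\omega=y(1-|u_\gamma|^2)$ with $y=e^{-t}c_\gamma^2$. Nonzero terms
have $|y|\ll1$, so there are $O(e^{\delta t})$ of them. They also have
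$|p_\gamma-x_\gamma|\ll|c_\gamma|^{-2}$, since $x_\gamma\in\gamma D_0$. So
we may replace $f(p_\gamma)$ by $f(x_\gamma)$. Now apply Proposition
\ref{equi}, noting that by \eqref{mubr}
\[
|y|^\delta\,dw(u)\,d^\times y=e^{-\delta s}\,ds\,d\mu(h_{u,\omega}).
\]
The last assertion follows from weak convergence and $w(\partial E)=0$.
\end{proof}

With $\Psi=1$ we obtain, for every fixed $R$,
\begin{equation}\label{count}
\begin{gathered}
\#(\mathcal C_t\cap E)\sim\frac{|\mu|\,w(E)}{\delta|m|}\,e^{\delta t},\\
\#\{p\in\mathcal C_t:\operatorname{dist}(p,\partial E)\le Re^{-t}\}
=o(e^{\delta t}).
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{moments}}\label{momentproof}
Let $\Omega=\bigcup\Omega_i$. Since $\Phi(0)=0$, we can write
$F=N(\cdot,\Omega)F_1$ with $F_1=F/\max(1,N(\cdot,\Omega))$. Put
\[
\Psi(g)=\int_{-\Omega}F_1(gn_z)\,dz.
\]
This function is bounded and left $\Gamma$-invariant. It is continuous at
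every regular $g$, by Lemma \ref{stable} and bounded convergence, because
$X(g)-z$ misses $\bigcup\partial\Omega_i$ for almost every $z$.

Expand the factor $N(n_za_t,\Omega)$ as a sum over $p\in\mathcal C_t$ and
substitute $z=p+e^{-t}\zeta$. By \eqref{pattern} and \eqref{count}, the
expression in the theorem is
\[
e^{-\delta t}\sum_{p\in\mathcal C_t}\int_{-\Omega}
\one\{p+e^{-t}\zeta\in E\}\,F_1(n_pa_tn_\zeta)\,d\zeta
=e^{-\delta t}\sum_{p\in\mathcal C_t\cap E}\Psi(n_pa_t)+o(1).
\]
By Proposition \ref{typical} it tends to $w(E)\langle\Psi\rangle/|m|$.

To compute $\br(F)$, expand $N(g,\Omega)$ as a sum over the disks
$\gamma^{-1}D_0$, $\gamma\in\Gamma_H\bs\Gamma$, and unfold to
$\Gamma_H\bs G$. For $g=ha_sn_z$, the disk $g^{-1}D_0$ has center $-z$ and
radius $e^s$. So \eqref{mubr} gives
\[
\br(F)=\int_{\Gamma_H\bs H}\int_0^\infty\int_{-\Omega}
F_1(ha_sn_z)\,e^{-\delta s}\,dz\,ds\,d\mu(h)=\langle\Psi\rangle<\infty.
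\]
This proves the theorem. \qed

\section{The pair correlation and the nearest neighbor spacing}\label{last}
Fix $\xi>0$ and write $N_\xi=N(\cdot,B_\xi)$. The points of $X(ha_s)$ have
the form $e^sz_D(h)$. So for almost every $(h,s)$, the element $ha_s$ is
regular and $X(ha_s)$ misses $\partial B_\xi$. By Lemma \ref{stable},
Proposition \ref{typical} applies to any nonnegative function of $N_\xi$.
Note that $\langle1\rangle=|\mu|/\delta$. For $s>0$ the set $X(ha_s)$
contains $z_{D_0}=0$, so $N_\xi(ha_s)\ge1$, with equality if $\xi\le2$.

\subsection{Pair correlation}
A point $p\in\mathcal C_t$ has $N_\xi(n_pa_t)-1$ neighbors at distance less
than $e^{-t}\xi$. By \eqref{count}, requiring these neighbors to lie in $E$
affects only $o(e^{\delta t})$ pairs. Proposition \ref{typical} now gives
\[
P_{E,t}(\xi)\longrightarrow
P(\xi):=\frac{\delta}{2|\mu|}\langle N_\xi-1\rangle,
\]
which vanishes for $\xi\le2$.

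Fix $h$ and $D\ne D_0$, and abbreviate $z=z_D(h)$, $r=r_D(h)$ and
$\ell=\min(1,r)$. Since $h^{-1}D$ is disjoint from $h^{-1}D_0=\DD$, we have
$|z|\ge1+r$. For $s>0$, the disk $D$ contributes to $N_\xi(ha_s)$ exactly
when $|z|/\xi<e^{-s}<\ell$. The integral of $\delta e^{-\delta s}$ over
these $s$ is
\[
\max\Big(0,\ \ell^\delta-\frac{|z|^\delta}{\xi^\delta}\Big)
=\int_0^\xi\frac{\delta|z|^\delta}{\theta^{\delta+1}}\,
\one\{|z|<\theta\ell\}\,d\theta.
\]
Summing over $D$ and integrating over $h$, we see that $P$ is the integral
from $0$ of the right side of \eqref{derivative}. It remains to show that
this right side is continuous.

For $\xi\le R$, the disks that contribute to \eqref{derivative} have
$|z|<R$ and $r>1/R$. Being disjoint, they number $O_R(1)$. By bounded
convergence, it suffices to show that $\{h:|z|=\xi\ell\}$ is $\mu$-null for
each $D\neq D_0$ and each $\xi$.

The inversive distance $I=(|z|^2-1-r^2)/2r\ge1$ between $h^{-1}\partial D$
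and $h^{-1}C_0=C_0$ is a M\"obius invariant, so it does not depend on $h$.
We have
\[
(|z|/\ell)^2=1+2IT+T^2,\qquad T=\max(r,1/r).
\]
Thus $|z|=\xi\ell$ allows at most two values of $r$. If $D$ has center
$z_0$ and radius $r_0$, and $h=h_{u,\omega}$, then
\[
r=\frac{r_0(1-|u|^2)}{|u-z_0|^2-r_0^2}.
\]
Each value of $r$ therefore confines $u$ to a circle, which is $w$-null.
This proves Theorem~\ref{pair}. \qed

\subsection{Nearest neighbor spacing}
A point $p\in\mathcal C_t\cap E$ is counted by $Q_{E,t}(\xi)$ exactly when
$N_\xi(n_pa_t)\neq1$. Proposition \ref{typical} gives
\[
Q_{E,t}(\xi)\longrightarrow
1-\frac{\delta}{|\mu|}\big\langle\one\{N_\xi=1\}\big\rangle=Q(\xi),
\]
which vanishes for $\xi\le2$. For almost every $(h,s)$ the separated set
$X(ha_s)$ misses $\partial B_\xi$, and then $\theta\mapsto N_\theta(ha_s)$
is constant near $\xi$. By bounded convergence $Q$ is continuous at $\xi$.
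This proves Theorem~\ref{near}. \qed

\end{document}
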